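\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
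\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dis}{\mathrm{dis}}

\begin{document}

\title{Limit multiplicities in the leafwise cohomology of Lie foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a foliation of a closed manifold transversely modelled on a symmetric space $G/K$ of noncompact type with $\rank G=\rank K$, and let $\FF$ be the induced Lie foliation on its bundle of transverse frames. We prove that almost every discrete series representation $\pi$ of $G$ occurs in the reduced leafwise cohomology $\overline H^i(\FF)$ with multiplicity $(\beta^i_\Lambda(\FF)+o(1))\,d(\pi)$, where $\beta^i_\Lambda(\FF)$ is Connes' Betti number and $d(\pi)$ is the formal degree. This holds in each degree separately, with no condition on the leaves. In particular, one nonzero $L^2$ harmonic $i$-form on one leaf forces $\dim\overline H^i(\FF)=\infty$. For these foliations we deduce the leading term, on the discrete spectrum, of a conjecture of \'Alvarez L\'opez and Kordyukov on distributional traces. The proof combines an Eichler--Shimura isomorphism with a $p$-adic completion of the holonomy group.
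\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\FF$ be a Lie foliation of positive codimension on a closed manifold $M$, with structural Lie group $G$ and transverse volume $\Lambda$. All cohomology will have complex coefficients. There are two spaces of leafwise harmonic forms. One consists of the forms that are square integrable on a leaf, and is measured by the Betti numbers $\beta^i_\Lambda(\FF)$ of Connes \cite{Connes}. The other consists of the forms that are $C^\infty$ on $M$, and is isomorphic to the reduced leafwise cohomology $\overline H(\FF)$ \cite{AK:heat}. When the leaves are not compact, there is no evident way of producing a form of the second kind from one of the first kind.

\'Alvarez L\'opez and Kordyukov \cite{AK} found a relation between them. The group $G$ acts on $\overline H^i(\FF)$, this representation has a distributional character $\Tr^i_\dis(\FF)$, and
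\begin{equation}\label{e:GB}
\sum_i(-1)^i\big(\Tr^i_\dis(\FF)-\beta^i_\Lambda(\FF)\,\delta_e\big)=0
\end{equation}
near the identity element $e$. For leaves of dimension two, they deduced that an $L^2$ harmonic $1$-form on a leaf forces $\dim\overline H^1(\FF)=\infty$, and they asked for a version in arbitrary dimension. They conjectured that, when the leaves are dense, each term of~\eqref{e:GB} is $C^\infty$ near $e$ \cite[Corollary~1.6 and Conjecture~1.7]{AK}. Products of foliations show that lower order singularities can occur (Section~\ref{ss:product}). So the problem is whether $\beta^i_\Lambda(\FF)$ gives the leading term in each degree. Index theory does not decide this, because it does not see cancellations between consecutive degrees.

We study this problem for noncompact semisimple groups. Let $X=G/K$ be a symmetric space of noncompact type, where $G$ is the identity component of its isometry group, and suppose that $\rank G=\rank K$. This includes the real hyperbolic spaces of even dimension, all the other spaces of rank one, and the bounded symmetric domains. Put $\dim X=2n$ and $\dim G=q$. Let $\GG$ be any foliation with a transverse $(X,G)$-structure on a closed connected manifold $B$. Its transverse frames form a principal $K$-bundle $M\to B$, and $\GG$ lifts to a Lie foliation $\FF$ on $M$ \cite{Molino}. The leaves of $\FF$ are the holonomy coverings of the leaves of $\GG$. Their dimension, topology and geometry are arbitrary, and the action of $G$ on $\overline H(\FF)$ need not be unitary.

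Let $V_\lambda$ be the irreducible finite dimensional representation of $G$ with highest weight $\lambda$. The {\em depth\/} of $\lambda$ is $r(\lambda)=\min_{\alpha>0}\langle\lambda+\rho,\alpha\rangle$. Let $\DD_\lambda$ be the finite set of discrete series representations with the infinitesimal character of $V_\lambda^*$. These sets partition the discrete series. For $\pi\in\DD_\lambda$, let $d(\pi)$ be its formal degree, $\pi_K$ its space of $K$-finite vectors, and
$$
m^i(\pi)=\dim\Hom_{\fg,K}(\pi_K,\overline H^i(\FF))\;.
$$
Our main result is the following.

\begin{thm}[Limit multiplicity formula]\label{t:main}
There is some $r_0>0$ such that $m^i(\pi)<\infty$ whenever $\pi\in\DD_\lambda$ and $r(\lambda)\ge r_0$. Let $\sum'_\lambda$ denote the sum over $r(\lambda)\ge r_0$ and $|\lambda|\le T$. For each degree $i$, we have:
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{r(\lambda)\to\infty}\ \max_{\pi\in\DD_\lambda}\frac{m^i(\pi)}{d(\pi)}\le\beta^i_\Lambda(\FF)$;
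\item[(ii)] $\displaystyle\sideset{}{'}\sum_\lambda\dim V_\lambda\,\Big|\sum_{\pi\in\DD_\lambda}\big(m^i(\pi)-\beta^i_\Lambda(\FF)\,d(\pi)\big)\Big|=O(T^{q-1})$; and
\item[(iii)] $\displaystyle\sideset{}{'}\sum_\lambda\sum_{\pi\in\DD_\lambda}d(\pi)\,\big|m^i(\pi)-\beta^i_\Lambda(\FF)\,d(\pi)\big|=o(T^q)$.
\end{itemize}
\end{thm}

The corresponding sum of the numbers $d(\pi)^2$ has exact order $T^q$. Thus (iii) gives
$$
\frac{m^i(\pi)}{d(\pi)}\longrightarrow\beta^i_\Lambda(\FF)
$$
along a set of density one in the discrete series.

\begin{cor}\label{c:infinite}
If some leaf of $\FF$ carries a nonzero $L^2$ harmonic form of degree $i$, then $\overline H^i(\FF)$ contains almost every discrete series representation of $G$. In particular, $\dim\overline H^i(\FF)=\infty$.
\end{cor}

The second result describes the singularity of $\Tr^i_\dis(\FF)$ at $e$. Take $f\in C^\infty_c(\fg)$ with $f(-Y)=\overline{f(Y)}$. For large $T$, define $f_T\in C^\infty_c(G)$, supported near $e$, by $f_T(\exp Y)=T^{q/2}f(TY)$. The numbers $\langle\delta_e,f_T*f_T\rangle=\|f_T\|_2^2$ converge to $\|f\|_2^2$. Let $f_T^{\rm d}$ be the projection of $f_T$ to the discrete part of $L^2(G)$.

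\begin{thm}\label{t:singularity}
As $T\to\infty$, the imaginary part of $\langle\Tr^i_\dis(\FF),f_T*f_T\rangle$ tends to zero, and
$$
\beta^i_\Lambda(\FF)\,\|f_T^{\rm d}\|_2^2-o(1)\le\operatorname{Re}\langle\Tr^i_\dis(\FF),f_T*f_T\rangle\le\beta^i_\Lambda(\FF)\,\|f_T\|_2^2+o(1)\;.
$$
\end{thm}

So the conjectured leading term is an upper bound, and it is attained on the discrete spectrum. In the language of the orbit method \cite{Rossmann}, that spectrum corresponds to the open cone of regular elliptic elements of $\fg^*$.

For some structural algebras, we also get a result about Lie foliations that do not come from frame bundles.

\begin{thm}\label{t:general}
Suppose that no factor of $X$ is Hermitian, so that the universal covering $\widetilde G$ has finite center $Z$. Let $\FF_1$ be any Lie $\widetilde G$-foliation on a closed connected manifold whose holonomy group meets $Z$ trivially. If some leaf carries a nonzero $L^2$ harmonic form of degree $i$, then $\dim\overline H^v(\FF_1)=\infty$ for some $v\le i$. In particular, if $i=1$ and the leaves are dense, then $\dim\overline H^1(\FF_1)=\infty$.
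\end{thm}

This applies to $\mathfrak{so}(2m,1)$ with $m\ge2$, to $\mathfrak{sp}(l,m)$, and to the noncompact real forms of $G_2$, $F_4$ and $E_8$.

The proofs pass through the cohomology of $B$ with coefficients in the flat bundles defined by the holonomy group $\Gamma\subset G$.

\begin{thm}[Eichler--Shimura isomorphism]\label{t:ES}
If $r(\lambda)$ is large enough, then
$$
H^{n+i}(B;V_\lambda)\cong\bigoplus_{\pi\in\DD_\lambda}\Hom_{\fg,K}(\pi_K,\overline H^i(\FF))\;.
$$
\end{thm}

The same method, applied to square integrable forms, shows that $\beta^i_\Lambda(\FF)$ is proportional to the $L^2$-Betti number of degree $n+i$ of the $\Gamma$-covering of $B$. Both spaces of harmonic forms are then described by the same matrices over $\Z\Gamma$, acting on $V_\lambda$ and on $\ell^2\Gamma$. We compare their ranks by embedding $\Gamma$ in a compact $p$-adic group. This arithmetic step is the one that separates the degrees.

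We do not settle the problem for all Lie foliations. We obtain no lower bound for the principal series, nor for groups without discrete series such as $\operatorname{SL}(2,\C)$.

Distributional traces were introduced for codimension one in \cite{AK:Betti}; see also \cite{Mumken}. The criteria of \cite{AH} for $\dim\overline H^i(\FF)=\infty$ use compact cycles in the leaves. When the leaves of $\GG$ are points, Theorem~\ref{t:ES} is a case of Matsushima's formula \cite{BW}, and Theorem~\ref{t:main} follows from the formulas of Langlands and Hotta--Parthasarathy \cite{Langlands,HP}. Our upper bound adapts an idea of DeGeorge and Wallach \cite{DW}. The use of an auxiliary lattice in Section~\ref{s:Betti} comes from the theory of measure equivalence \cite{Gaboriau,ST}. The computation of ranks by Iwasawa algebras is due to Harris, Farkas--Linnell and Calegari--Emerton \cite{Harris,FL,CE}, and the passage from large weight to large level by reduction modulo $p$ is due to Marshall \cite{Marshall}. Guerrero S\'anchez and Souza \cite{GS} conjectured that normalized ranks on $V_\lambda$ converge to $L^2$-ranks, and proved it for products of $\operatorname{SL}_2$ using work of Fu \cite{Fu}. We only need an averaged form of that statement, which is proved in Section~\ref{s:weight}.

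\section{Transversely symmetric foliations}\label{s:foliations}

Write $\fg=\fk\oplus\fp$ and $o=eK$, give $X$ the metric defined by the Killing form, and put $|g|=\dist(o,go)$. We normalize the Haar measure $\Lambda=dg$ so that it projects to the Riemannian measure of $X$. The products $\beta^i_\Lambda(\FF)\,d(\pi)$ do not depend on this choice.

Fix a bundle-like metric for $\GG$ that induces the metric of $X$ transversely. There is a connected regular covering $\widetilde B\to B$, whose deck group is a finitely generated subgroup $\Gamma\subset G$, and an equivariant Riemannian submersion $D_0:\widetilde B\to X$. Since $\widetilde B$ is complete, paths in $X$ have horizontal lifts and $D_0$ is a fibre bundle. Its fibres are connected because $X$ is contractible. Set
$$
\widetilde M=\{(b,h)\in\widetilde B\times G\ |\ D_0(b)=ho\}\;,\qquad D(b,h)=h\;.
$$
The group $\Gamma$ acts diagonally, $K$ acts on the right, and $M=\Gamma\backslash\widetilde M$. The fibres of $D$ project diffeomorphically to the leaves of $\FF$, and they inherit a metric from $\widetilde B$. We integrate on $M$ and $\widetilde M$ with the product of $\Lambda$ and the leafwise measure.

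For $g\in G$, define $\phi_g(b,h)=(b',hg)$, where $b'$ is the endpoint of the horizontal lift, starting at $b$, of the geodesic from $ho$ to $hgo$. These diffeomorphisms commute with $\Gamma$ and depend smoothly on $g$, and $\phi_g^{-1}=\phi_{g^{-1}}$. For $k\in K$, the map $\phi_k$ is the given action, and
$$
\phi_{kgk'}=\phi_{k'}\circ\phi_g\circ\phi_k\;.
$$
For $Y\in\fp$, the maps $\phi_{\exp tY}$ form a flow. Deforming a broken geodesic to a geodesic gives a $\Gamma$-equivariant leafwise isotopy from $\phi_{g'}\circ\phi_g$ to $\phi_{gg'}$. Thus $\phi$ represents the structural transverse action of \cite[Section~4]{AK}, which factors through $G$ in this case.

For $Y\in\fg$, let $L_Y=\frac{d}{dt}\phi^*_{\exp tY}|_{t=0}$, acting on the leafwise de~Rham complex $(\Omega(\FF),d_\FF)$. These operators commute with $d_\FF$ and induce a representation of $\fg$ on its cohomology $H(\FF)$.

Let $D_\FF=d_\FF+d_\FF^*$ and $\Delta_\FF=D_\FF^2$. Let $\bH^v$ and $\widetilde\bH^v$ be the kernels of $\Delta_\FF$ in the Hilbert spaces of square integrable leafwise $v$-forms on $M$ and $\widetilde M$. Both orthogonal projections are denoted by $\Pi$. By \cite{AK:heat}, $\Pi$ preserves $\Omega(\FF)$ and identifies $\overline H^v(\FF)$ with $\HH^v=\bH^v\cap\Omega(\FF)$.

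\begin{lem}\label{l:reps}
The operators $\Pi\phi_g^*$ define continuous representations of $G$ on $\bH^v$ and $\widetilde\bH^v$, with norms at most $e^{a|g|}$ for some $a\ge0$. The space of smooth vectors of $\bH^v$ is $\HH^v$.
\end{lem}

\begin{proof}
Both spaces are reduced $L^2$ cohomologies of $d_\FF$. The above isotopies give bounded homotopy operators because $M$ is compact, so we get representations. The group $K$ acts unitarily, and $L_Y+L_Y^*$ has order zero, so the bound follows from $G=K\exp\fp$. The elements of $\HH^v$ are clearly smooth vectors. Conversely, by \cite{DM}, a smooth vector is a finite sum of vectors $\Pi\int f(g)\,\phi_g^*\alpha\,dg$ with $f\in C^\infty_c(G)$ and $\alpha\in\bH^v$. These are $C^\infty$ forms by \cite[Proposition~7.1]{AK}.
\end{proof}

By definition, $\langle\Tr^v_\dis(\FF),f\rangle$ is the trace of $\int f(g)\,\Pi\phi_g^*\,dg$ on $\bH^v$. For a family of operators on the leaves with kernel $\kappa$, its $\Lambda$-trace is $\Tr_\Lambda=\int_M\Tr\kappa(x,x)\,dx$. The number $\beta^v_\Lambda(\FF)$ is the $\Lambda$-trace of the family of projections onto the $L^2$ harmonic $v$-forms of the leaves.

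\begin{lem}\label{l:one leaf}
If some leaf carries a nonzero $L^2$ harmonic $v$-form, then $\beta^v_\Lambda(\FF)>0$.
\end{lem}

\begin{proof}
The maps $\phi_g$ give bi-Lipschitz diffeomorphisms between any two leaves, and these preserve reduced $L^2$ cohomology. So the projection is nonzero on every leaf, and $\Tr_\Lambda$ is faithful.
\end{proof}

The same proof applies to any Lie foliation on a closed connected manifold.

\section{Harmonic forms on the symmetric space}\label{s:X}

\subsection{Preliminaries}

Let $V=V_\lambda$, with an inner product for which $\fk$ is skew-Hermitian and $\fp$ is Hermitian, and put $U=\bigwedge\fp^*\otimes V$. For a $(\fg,K)$-module $E$, the complex $(E\otimes U)^K$ computes $H(\fg,K;E\otimes V)$. In terms of an orthonormal base $Y_j$ of $\fp$, with exterior and interior products $\varepsilon_j$ and $\iota_j$, put
$$
d=\sum_j\varepsilon_j\,(Y_j|_V+Y_j|_E)\;,\qquad\delta=\sum_j\iota_j\,(Y_j|_V-Y_j|_E)\;.
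$$
Kuga's lemma \cite[II.2.3]{BW} is the algebraic identity
\begin{equation}\label{e:Kuga}
d\delta+\delta d=c_\lambda-\Cas|_E\;,\qquad c_\lambda=|\lambda+\rho|^2-|\rho|^2\;,
\end{equation}
where $\Cas$ is the Casimir element.

For $E=C^\infty(G)$ with right translations, this is the complex of $V$-valued forms on $X$, and $\delta=d^*$. In this case, let $\sD=d+\delta$ and $\Delta=\sD^2$, and let $P$ be the projection onto the $L^2$ harmonic forms. An invariant smoothing operator $A$ has a kernel $k:G\to\End U$, with $(Au)(x)=\int k(g)\,u(xg)\,dg$. Its $G$-trace is $\Tr_GA=\Tr k(e)$, and
$$
\Tr_G(A^*A)=\|k\|_2^2=\int\|k(g)\|_\HS^2\,dg\;.
$$
Let $k_t$ be the kernel of $e^{-t\Delta}$, and $k_\infty$ the kernel of $P$.

We use the following facts from \cite{HC}, \cite[II.5]{BW} and \cite{Borel}. The cardinality $w$ of $\DD_\lambda$ is independent of $\lambda$, and $d(\pi)=c_G\dim V_\lambda$ for $\pi\in\DD_\lambda$, with a constant $c_G>0$. The space $(\pi\otimes U)^K$ is a line in degree $n$, spanned by a unit vector $\eta_\pi=\sum_jv_j\otimes u_j$. Here $u_j$ is an orthonormal base of $U$, and the vectors $v_j$ lie in the lowest $K$-type of $\pi$. Different members of $\DD_\lambda$ have different lowest $K$-types. The $L^2$ harmonic forms are the sums of forms $x\mapsto\sum_j\langle\pi(x)v_j,v\rangle u_j$, with $\pi\in\DD_\lambda$ and $v\in\pi$. By the orthogonality relations,
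\begin{equation}\label{e:k pi}
k_\infty=\sum_{\pi\in\DD_\lambda}k_\pi\;,\qquad k_\pi(g)_{jl}=d(\pi)\,\langle v_j,\pi(g)v_l\rangle\;,\qquad\|k_\pi\|_2^2=d(\pi)\;.
\end{equation}
For fixed $g$, the endomorphisms $k_\pi(g)$ are mutually orthogonal, since their images lie in different $K$-isotypic subspaces. Finally, Atiyah's $L^2$ index theorem \cite{Atiyah} gives
\begin{equation}\label{e:proportionality}
(-1)^n\chi(\Gamma_0\backslash X)\,\dim V_\lambda=\vol(G/\Gamma_0)\sum_{\pi\in\DD_\lambda}d(\pi)
\end{equation}
for any torsion-free cocompact lattice $\Gamma_0\subset G$.

\subsection{A spectral gap}

\begin{lem}\label{l:gap}
If $r=r(\lambda)$ is large enough, then the spectrum of $\Delta$ is contained in $\{0\}\cup[r,\infty)$.
\end{lem}

\begin{proof}
Let $\sigma$ be an irreducible unitary representation with $(\sigma\otimes U)^K\ne0$, and put $c(\sigma)=\sigma(\Cas)+|\rho|^2$. By~\eqref{e:Kuga} and the direct integral decomposition of $L^2(G)$, it suffices to prove that $|\lambda+\rho|^2-c(\sigma)$ is zero or at least $r$.

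Let $\Sp=\Sp^+\oplus\Sp^-$ be the spin module of $\fp$. We identify $\fk$-types with their highest weights, and $\rho_c$ is the half sum of the positive compact roots. The Dirac operator on $\sigma_K\otimes\Sp$ is symmetric and odd, and its square is
\begin{equation}\label{e:Dirac}
|\tau+\rho_c|^2-c(\sigma)\ge0
\end{equation}
on any $\fk$-type $\tau$ that occurs \cite{Parthasarathy}. Since $\bigwedge\fp_\C\cong\Sp\otimes\Sp^*$, some $\tau$ occurs both in $\sigma_K\otimes\Sp$ and in $V^*\otimes\Sp$. Then $\xi=\tau+\rho_c$ is a weight of the $\fg$-module $V^*\otimes V_\rho$. The highest weight $\xi_0$ of this module has norm $|\lambda+\rho|$, and $\langle\xi_0,\alpha\rangle\ge r$ for $\alpha>0$. Let $\xi'$ be the dominant conjugate of $\xi$. If $\xi'\ne\xi_0$, then
$$
|\xi_0|^2-c(\sigma)\ge|\xi_0|^2-|\xi'|^2=\langle\xi_0-\xi',\xi_0+\xi'\rangle\ge r\;.
$$

Suppose that $\xi'=\xi_0$, and use the positive system that makes $\xi$ dominant. The weights of $\Sp$ are $\rho_n-\gamma$, where $\rho_n$ is the half sum of the positive noncompact roots, and $\gamma$ is a sum of distinct such roots. Any $K$-type $\mu$ of $\sigma$ with $\tau\subset\mu\otimes\Sp$ has the form $\mu=\tau+\rho_n-\gamma$. For large $r$, this weight is far from the compact walls. So the highest weights of $\mu\otimes\Sp$, with multiplicities, are the sums of $\mu$ and the weights of $\Sp$.

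If $\gamma\ne0$ for some such $\mu$, apply~\eqref{e:Dirac} to $\mu-\rho_n=\tau-\gamma$. For large $r$, we get
$$
c(\sigma)\le|\xi-\gamma|^2\le|\xi|^2-2r+|\gamma|^2\le|\xi|^2-r\;.
$$
Otherwise $\tau$ arises only from the weight $-\rho_n$, which occurs in just one of $\Sp^\pm$. Then the Dirac operator vanishes on the $\tau$-isotypic subspace, and $c(\sigma)=|\xi|^2$.
\end{proof}

\subsection{Decay and concentration of the kernel}

Let $L^1_a=L^1(G,e^{a|g|}dg)$.

\begin{lem}\label{l:decay}
Given $a\ge0$, if $r(\lambda)$ is large enough, then $k_t\to k_\infty$ in $L^1_a$ as $t\to\infty$ through the integers. Moreover all $K$-finite matrix coefficients of the members of $\DD_\lambda$ belong to $L^1_a$.
\end{lem}

\begin{proof}
Choose $b>a$ with $e^{(a-b)|g|}\in L^2(G)$. For $u\in U$, the forms $u_t(g)=k_t(g)^*u$ satisfy $u_t=e^{-(t-1)\Delta}u_1$. So $\|u_{t+1}-u_t\|_2\le Ce^{-r(\lambda)t}$ by Lemma~\ref{l:gap}. For a bounded Lipschitz function $\psi$ on $X$, integration by parts gives
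$$
\frac{d}{dt}\|e^\psi u_t\|_2^2\le2\|d\psi\|_\infty^2\,\|e^\psi u_t\|_2^2\;.
$$
Apply this to truncations of $2b|g|$. Since $u_1$ has Gaussian decay, we get $\|e^{2b|g|}u_t\|_2\le Ce^{4b^2t}$ for $t\ge1$. By the Cauchy--Schwarz inequality,
$$
\|e^{b|g|}(u_{t+1}-u_t)\|_2^2\le Ce^{(4b^2-r(\lambda))t}\;.
$$
This proves the first assertion when $r(\lambda)>4b^2$.

Since $P=e^{-\Delta}Pe^{-\Delta}$, all two-sided derivatives of the entries of $k_\infty$ are also in $L^1_a$. The spaces of $K$-finite coefficients of the members of $\DD_\lambda$ are inequivalent irreducible $\fg\oplus\fg$-modules. By~\eqref{e:k pi}, the entries of $k_\infty$ generate their sum.
\end{proof}

The second assertion is also contained in \cite{TV}.

\begin{lem}\label{l:concentration}
For each $s>0$, there is a $K$-bi-invariant $\chi\in C^\infty_c(G)$, supported in $\{|g|\le s\}$, with $0\le\chi\le1$, and there is some $C_s>0$, such that
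$$
\int(1-\chi(g))\,\|k_\pi(g)\|^2_\HS\,dg\le\frac{C_s}{r(\lambda)}\,d(\pi)
$$
for all $\pi\in\DD_\lambda$ with $r(\lambda)$ large enough.
\end{lem}

\begin{proof}
Take a radial function $\zeta\ge0$ in $C^\infty_c(X)$, supported in the ball of radius $s/2$ about $o$, with $\|\zeta\|_2=1$. Let $\zeta_h$ be its translate by $h\in G$. The invariant operator $A=\int\zeta_hP\zeta_h\,dh$ is positive. Its kernel is $\chi k_\infty$, where $\chi(g)=\int\zeta_h(o)\zeta_h(go)\,dh$; note that $\chi(e)=1$. By Lemma~\ref{l:gap},
$$
\int(1-\chi)\,\|k_\infty\|_\HS^2\,dg=\Tr_G((1-P)A)\le r(\lambda)^{-1}\Tr_G(\sD A\sD)\;.
$$
Now $\sD\zeta_hP$ is the composite of $P$ with Clifford multiplication by $d\zeta_h$. Evaluating on the diagonal gives
$$
\Tr_G(\sD A\sD)=\|d\zeta\|_2^2\,\Tr_GP=\|d\zeta\|_2^2\,w\,d(\pi)\;.
$$
The result follows because $\|k_\pi(g)\|_\HS\le\|k_\infty(g)\|_\HS$.
\end{proof}

\subsection{Representations of bounded exponential growth}

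\begin{prop}\label{p:vanishing}
For each $a\ge0$, there is some $r_a$ with the following property. Let $E$ be a continuous representation of $G$ on a Hilbert space with $\|g\|\le Ce^{a|g|}$, let $E^\infty$ be its space of smooth vectors, and suppose that $r(\lambda)\ge r_a$. Then $H^u(\fg,K;E^\infty\otimes V_\lambda)=0$ for $u\ne n$, and
$$
H^n(\fg,K;E^\infty\otimes V_\lambda)\cong\bigoplus_{\pi\in\DD_\lambda}\Hom_{\fg,K}(\pi_K,E^\infty)\;.
$$
\end{prop}

\begin{proof}
Take $r_a$ as in Lemma~\ref{l:decay}. For $0<t\le\infty$, consider the bounded operator $S_t=\int g\otimes k_t(g)\,dg$ on $(E\otimes U)^K$. For finite $t$, it maps continuously to $\CC=(E^\infty\otimes U)^K$, because $k_t$ and its derivatives have Gaussian decay.

For $\omega\in\CC$ and $y\in E$, the $U$-valued function $x\mapsto\langle x\omega,y\rangle$ is a form on $X$. It has at most exponential growth, as do all of its derivatives. This construction commutes with $d$ and $\delta$, and takes $S_t$ to the heat operator. So the usual identities for the heat operator show that, for finite $t$, the operators $S_t$ form a semigroup of chain maps of $\CC$, and
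\begin{equation}\label{e:homotopy}
1-S_t=\int_0^tS_s(d\delta+\delta d)\,ds=dh_t+h_td\;,\qquad h_t=\int_0^tS_s\delta\,ds\;.
\end{equation}
Here $h_t$ preserves $\CC$. Indeed, $\operatorname{Ad}$ has exponential growth, and the kernels $k_s$ with $s\le t$ are bounded in every $L^1_b$.

By Lemma~\ref{l:decay}, $S_t\to S_\infty$ in norm along the integers. Since $S_{t+1}=S_1S_t$, it follows that $S_\infty$ is an idempotent chain map with image in $\CC$, and $S_tS_\infty=S_\infty S_t=S_\infty$. Choose $t$ with $\|S_t-S_\infty\|<1$. Then $1-S_t$ is invertible on $\ker S_\infty$. Its inverse preserves smooth vectors because $\omega=(1-S_t)\omega+S_t\omega$. By~\eqref{e:homotopy}, the direct summand $\CC\cap\ker S_\infty$ is acyclic. So $H(\CC)\cong\im S_\infty$, which lies in degree $n$.

It remains to prove that the injective map
$$
\bigoplus_{\pi\in\DD_\lambda}\Hom_{\fg,K}(\pi_K,E^\infty)\to\CC\;,\qquad(\Psi_\pi)\mapsto\sum_\pi(\Psi_\pi\otimes1)\eta_\pi\;,
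$$
has image $\im S_\infty$. By~\eqref{e:Kuga} and~\eqref{e:homotopy}, its values are fixed by every $S_t$. Conversely, given $\omega=\sum_l\omega_l\otimes u_l$, put
$$
\Psi_\pi(v)=d(\pi)\sum_l\int\langle v,\pi(g)v_l\rangle\,g\omega_l\,dg\;,\qquad v\in\pi_K\;.
$$
This is a $(\fg,K)$-homomorphism to $E^\infty$ by Lemma~\ref{l:decay}, and $S_\infty\omega=\sum_\pi(\Psi_\pi\otimes1)\eta_\pi$ by~\eqref{e:k pi}.
\end{proof}

By the Casselman--Wallach theorem \cite[Chapter~11]{Wallach}, each $(\fg,K)$-homomorphism $\pi_K\to E^\infty$ extends to a continuous $G$-homomorphism $\pi^\infty\to E^\infty$. This extension will be used without further comment.

\section{The Eichler--Shimura isomorphism}\label{s:ES}

The leafwise cohomology need not be Hausdorff. The next lemma will show that the closure of zero makes no contribution. For trivial coefficients, that fact is due to Masa \cite{Masa}; see also \cite{AK:heat}.

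\begin{lem}\label{l:closure}
Let $\CC$ be a complex of differential operators between spaces of $C^\infty$ sections of vector bundles over a closed manifold. Let $Q$ be a chain map of $\CC$ which is a second order differential operator with positive scalar principal symbol. Then $Q$ acts bijectively on the closure of zero in $H(\CC)$.
\end{lem}

\begin{proof}
The operator $Q$ is elliptic and has compact resolvent. So, for large $N$, there is a topological direct sum of complexes $\CC=\ker Q^N\oplus\im Q^N$. The first summand has finite dimension, and therefore Hausdorff cohomology. On the second one, $Q$ is a topological automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ES}]
Let $\omega=D^{-1}dD$ be the structural $\fg$-valued form on $M$. Pulling back to $\widetilde M$ and multiplying by $D^{-1}$ identifies $\Omega(B;V)$ with the $K$-basic $V$-valued forms on $M$, with differential $d+\omega\wedge$. Filter this complex by the transverse degree. In the resulting spectral sequence,
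$$
E_0^{u,v}=\big(\Omega^v(\FF)\otimes\textstyle\bigwedge^u\fp^*\otimes V\big)^K\;,\qquad d_0=\pm d_\FF\;,
$$
and $d_1$ is induced by $\sum_j\varepsilon_j(L_{Y_j}+Y_j|_V)$. Thus
$$
E_2^{u,v}=H^u(\fg,K;H^v(\FF)_K\otimes V)\;,
$$
where $H(\FF)_K$ is the cohomology of the $K$-finite leafwise forms.

Let $N^v$ be the kernel of the surjection $\Pi:H^v(\FF)_K\to\HH^v_K$. Then $(N^v\otimes U)^K$ is the closure of zero in $E_1^{\cdot,v}$. Take a base $Z_l$ of $\fk$ that is orthonormal for the negative of the Killing form, and set
$$
Q=\Delta_\FF+c_\lambda-\sum_jL_{Y_j}^2+\sum_lL_{Z_l}^2\;.
$$
This operator commutes with $K$ and $d_\FF$. The space $E_0$ consists of the sections of a vector bundle over $B$. On it, the last sum has order zero, so $Q$ has principal symbol $|\xi|^2$. Since $\Delta_\FF$ is null-homotopic, $Q$ induces $c_\lambda-\Cas$ on $E_1$. On the complex $((N^v\otimes U)^K,d_1)$, this map is bijective by Lemma~\ref{l:closure} and null-homotopic by~\eqref{e:Kuga}. So that complex is acyclic, and
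$$
E_2^{u,v}=H^u(\fg,K;\HH^v\otimes V)\;.
$$
By Lemma~\ref{l:reps} and Proposition~\ref{p:vanishing}, only the column $u=n$ can be nonzero when $r(\lambda)\ge r_a$. Hence $H^{n+v}(B;V)\cong E_2^{n,v}$, which has the stated form.
\end{proof}

\section{The $\Lambda$-Betti numbers}\label{s:Betti}

Let $b_j^{(2)}$ be the $L^2$-Betti numbers of the $\Gamma$-covering $\widetilde B\to B$.

\begin{prop}\label{p:Betti}
For all $\lambda$ and $v$, we have
$$
b^{(2)}_{n+v}\,\dim V_\lambda=\beta^v_\Lambda(\FF)\sum_{\pi\in\DD_\lambda}d(\pi)\;.
$$
\end{prop}

Both sides are proportional to $\dim V_\lambda$, so we may assume that $r(\lambda)\ge r_a$, with $a$ as in Lemma~\ref{l:reps}. Fix a torsion-free cocompact lattice $\Gamma_0\subset G$, unrelated to $\Gamma$. Let $\NN=L^\infty(G/\Gamma_0)\rtimes\Gamma$, with the finite trace defined by $\Lambda$. We use L\"uck's dimension $\dim_\NN$ for arbitrary $\NN$-modules \cite[Chapter~6]{Luck:book}. It is additive on exact sequences and extends the dimension of Hilbert modules. For complexes of Hilbert modules of finite dimension, it takes the same value on reduced and unreduced cohomology.

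Let $\Omega_{(2)}$ be the complex of leafwise forms on $\widetilde M$ whose leafwise derivatives of all orders are square integrable on $\widetilde M$. By leafwise elliptic estimates, it is the intersection of the domains of the powers of $\Delta_\FF$. It is a complex of $\NN$-modules: $\Gamma$ acts by deck transformations, and $L^\infty(G/\Gamma_0)$ acts by multiplication through $D$. The operators $\phi_g^*$ with $g\in\Gamma_0$ are $\NN$-linear. Using a fundamental domain for $\Gamma$ in $\widetilde M$, one sees that the image of a $\Gamma$-invariant family of projections on the leaves has dimension equal to its $\Lambda$-trace. In particular, $\dim_\NN\widetilde\bH^v=\beta^v_\Lambda(\FF)$.

\begin{lem}\label{l:dimension zero}
The kernel of the surjection $\Pi:H^v(\Omega_{(2)})\to\widetilde\bH^v$ has dimension zero.
\end{lem}

\begin{proof}
Split $\Omega_{(2)}$ by the spectral projections of $\Delta_\FF$ for $\{0\}$, $(0,\epsilon]$ and $(\epsilon,\infty)$. The last summand is contractible. So the kernel has dimension at most $\Tr_\Lambda1_{(0,\epsilon]}(\Delta_\FF)$, which is finite and tends to zero with $\epsilon$.
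\end{proof}

Let $W=L^2_{\rm loc}(G;\ell^2\Gamma)$. The group $\Gamma$ acts on $W$ by left translations in both variables $(g,\gamma)$, and $G$ acts by right translations in $g$. The algebra $\NN$ acts by right translations in $\gamma$ and by multiplication by the functions $f(\gamma^{-1}g\Gamma_0)$. The actions of $\Gamma$, $\Gamma_0$ and $\NN$ commute with each other.

\begin{lem}\label{l:W}
There is an $\NN$-linear isomorphism $H^v(B;W)\cong H^v(\Omega_{(2)})$, under which each $g\in G$ acts by $\phi_g^*$.
\end{lem}

\begin{proof}
Evaluation at $\gamma=e$ identifies the de~Rham complex $\Omega(B;W)$ with a complex of forms on $\widetilde B\times G$ along the leaves $\widetilde B\times\{g\}$. It consists of the forms whose leafwise derivatives of all orders are square integrable on every $\Gamma$-cocompact subset.

Send $((b,h),Y)\in\widetilde M\times\fp$ to $(b',h)$, where $b'$ is the horizontal transport of $b$ along $h\exp(tY)o$, $0\le t\le1$. This is a $\Gamma$-equivariant diffeomorphism $\widetilde M\times\fp\to\widetilde B\times G$ over $G$. Hence $\Omega(B;W)$ is the complex of $C^\infty$ forms on $\fp$ with values in $\Omega_{(2)}$. By the Poincar\'e lemma on $\fp$, restriction to $\widetilde M$ is a homotopy equivalence, inverse to the pull-back by the projection $\widetilde B\times G\to\widetilde M$. For $(b,h)\in\widetilde M$, that projection sends $(b,hg)$ to $\phi_g(b,h)$.
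\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Betti}]
Let $C_*$ be the chain complex of $\widetilde B$ defined by a triangulation of $B$. Let $\Gamma_0$ act diagonally on $\Hom_\Gamma(C_*,W)\otimes V$. As a $\Gamma_0$-module, $W$ is coinduced from the trivial subgroup, and so is each term of this complex. We get a spectral sequence of $\NN$-modules
$$
E_2^{u,v}=H^u(\Gamma_0;H^v(B;W)\otimes V)\Longrightarrow H^{u+v}(B;(W\otimes V)^{\Gamma_0})\;.
$$

Applying $g$ to the factor $V$ at each point $g$ identifies $(W\otimes V)^{\Gamma_0}$ with $L^2(\NN)\otimes V$, where $\Gamma$ now acts diagonally. So the limit in degree $j$ has dimension $\vol(G/\Gamma_0)$ times the $j$th $L^2$-Betti number of $\widetilde B$ twisted by $V$. Boschheidgen and Jaikin-Zapirain \cite{BJ} proved that, for a sofic group, twisting by a finite dimensional representation multiplies $L^2$-Betti numbers by its dimension. Our $\Gamma$ is residually finite, hence sofic. So the limit in degree $j$ has dimension
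\begin{equation}\label{e:limit}
\vol(G/\Gamma_0)\,b^{(2)}_j\,\dim V\;.
\end{equation}

The cohomology of $\Gamma_0$ is computed by a finite triangulation of $\Gamma_0\backslash X$. By Lemmas~\ref{l:dimension zero} and~\ref{l:W}, $E_2^{u,v}$ therefore has the same dimension as $H^u(\Gamma_0;\widetilde\bH^v\otimes V)$, and
\begin{equation}\label{e:Euler}
\sum_u(-1)^u\dim_\NN E_2^{u,v}=\chi(\Gamma_0\backslash X)\,\beta^v_\Lambda(\FF)\,\dim V\;.
\end{equation}

Let $E$ be the Hilbert space of $\Gamma_0$-equivariant maps $f:G\to\widetilde\bH^v$ with
$$
\|f\|^2=\int_{\Gamma_0\backslash G}\|g^{-1}f(g)\|^2\,dg<\infty\;.
$$
Right translation by $g$ has norm at most $e^{a|g|}$ on $E$, and $E^\infty$ consists of the $C^\infty$ maps. The de~Rham theorem on $\Gamma_0\backslash X$ gives
$$
H^u(\Gamma_0;\widetilde\bH^v\otimes V)\cong H^u(\fg,K;E^\infty\otimes V)\;,
$$
which vanishes for $u\ne n$ by Proposition~\ref{p:vanishing}. Hence~\eqref{e:limit}, for $j=n+v$, equals $(-1)^n$ times~\eqref{e:Euler}. Now apply~\eqref{e:proportionality}.
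\end{proof}

\section{Approximation in the weight}\label{s:weight}

Let $\rk_\Gamma A$ denote the von~Neumann rank of a matrix $A$ over $\Z\Gamma$.

\begin{prop}\label{p:weight}
We have
$$
\sum_{|\lambda|\le T}\dim V_\lambda\,\big|\rank(A|V_\lambda)-\rk_\Gamma A\cdot\dim V_\lambda\big|=O(T^{q-1})\;.
$$
\end{prop}

Let $\bG$ be the adjoint Chevalley group with complex Lie algebra $\fg_\C$. Then $\Gamma\subset\bG(R)$ for some finitely generated ring $R\subset\C$. By \cite{Cassels}, $R$ embeds in $\Z_p$ for infinitely many primes $p$. Choose one that is odd and does not divide the index of the root lattice in the weight lattice. The representations $V_\lambda$ are defined over $\Q$. So we may regard $\Gamma$ as a subgroup of $J=\bG(\Z_p)$, and $V_\lambda$ as a vector space over $\Q_p$, without changing any rank. Let $J_m$ be the kernel of reduction modulo $p^m$.

The group $J_1$ is uniform of dimension $q$. Its Iwasawa algebra $\Z_p[[J_1]]$ is a Noetherian domain, and $\F_p[[J_1]]$ has associated graded ring $\F_p[x_1,\dots,x_q]$ \cite[Chapter~7]{DDMS}. The graded ring of $\F_p[J_1/J_{m+1}]$ is its quotient by the elements $x_j^{p^m}$. If we also divide by a nonzero homogeneous polynomial of degree $l$, the dimension is at most $l\,p^{m(q-1)}$, as one sees from its leading monomial. This gives the estimate of Harris \cite{Harris}: for $z\in\Z_p[[J_1]]$ not divisible by $p$,
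\begin{equation}\label{e:Harris}
\dim\ker\big(z\,|\,\F_p[J_1/J_m]\big)=O(p^{m(q-1)})\;.
\end{equation}

\begin{lem}\label{l:z}
There are some $z\in\Z_p[[J_1]]$, not divisible by $p$, and some $C>0$, such that
$$
\big|\rank(A|E)-\rk_\Gamma A\cdot\dim E\big|\le C\dim\ker(z|E)
$$
for every continuous finite dimensional representation $E$ of $J$ over $\Q_p$.
\end{lem}

\begin{proof}
A finite normal subgroup of $J$ has open centralizer, so it is trivial because $\bG$ is adjoint. Therefore $\Z_p[[J]]$ is prime \cite[Section~4]{AB}. It is a crossed product of $\Z_p[[J_1]]$ by a finite group. Inverting the nonzero elements of $\Z_p[[J_1]]$ thus gives a simple Artinian ring, which is the ring of $s\times s$ matrices over some division ring.

Over this Artinian ring, the block sum $A^{\oplus s}$ is equivalent to $\operatorname{diag}(1_j,0)$ for some $j$. Clearing denominators on both sides gives
$$
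A_1A^{\oplus s}A_2=\operatorname{diag}(z_01_j,0)\;,
$$
where $A_1$ and $A_2$ are square matrices over $\Z_p[[J]]$ that are invertible over the Artinian ring, and $0\ne z_0\in\Z_p[[J_1]]$. Choose nonzero $z_1,z_2\in\Z_p[[J_1]]$ such that $z_1A_1^{-1}$ and $A_2^{-1}z_2$ have entries in $\Z_p[[J]]$. Let $z$ be $z_0z_1z_2$ divided by the largest possible power of $p$. On $E$, the coranks of $A_1$, $A_2$ and $z_0$ are bounded by fixed multiples of $\dim\ker(z|E)$. This proves the inequality with $j/s$ in place of $\rk_\Gamma A$.

Now take $E=\Q_p[J/J_m]$. By~\eqref{e:Harris}, the normalized ranks of $A$ tend to $j/s$. These are its normalized ranks over the finite groups $\Gamma/(\Gamma\cap J_m)$. By L\"uck's approximation theorem \cite{Luck}, they tend to $\rk_\Gamma A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weight}]
Let $\PP$ be the space of functions on $J_1$ spanned by the matrix coefficients of the representations $V_\lambda$ with $|\lambda|\le T$. Since $J_1$ is Zariski dense, $\PP\cong\bigoplus V_\lambda^{\oplus\dim V_\lambda}$ under right translations. By Lemma~\ref{l:z}, it suffices to prove that $\dim\ker(z|\PP)=O(T^{q-1})$.

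Let $\PP_0\subset\PP$ be the lattice of $\Z_p$-valued functions. Then $\PP_0/p\PP_0$ embeds in $C(J_1,\F_p)$. Let $u_\alpha$ be the root homomorphisms of $\bG$. For $f\in\PP_0$ and $g,g'\in J_1$, the function $t\mapsto f(g\,u_\alpha(pt)\,g')$ is a polynomial of degree at most $CT$ that maps $\Z_p$ to $\Z_p$. It is therefore a $\Z_p$-linear combination of the binomials $\binom{t}{j}$ with $j\le CT$. Let $p^m$ be the least power of $p$ greater than $CT$. These binomials have period $p^m$ modulo $p$. So the reduction of $f$ is invariant by the closed normal subgroup $J'\subset J_1$ generated by the groups $u_\alpha(p^{m+1}\Z_p)$.

For $t\in p^{m+1}\Z_p$ and $y=1-pt$, a computation in $\operatorname{SL}_2$ gives
$$
u_{-\alpha}(p)\,u_\alpha(t)\,u_{-\alpha}(-p)=u_{-\alpha}(-p^2t/y)\,\alpha^\vee(y)\,u_\alpha(t/y)\;.
$$
Hence $J'$ contains $\alpha^\vee(1+p^{m+2}\Z_p)$. By the choice of $p$ and the Iwahori factorization, it contains $J_{m+2}$. Thus $\PP_0/p\PP_0$ embeds in $\F_p[J_1/J_{m+2}]$. The dimension of a kernel cannot decrease under reduction modulo $p$, so~\eqref{e:Harris} gives the required bound.
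\end{proof}

Applying Proposition~\ref{p:weight} to the boundary matrices of $C_*$, we obtain
\begin{equation}\label{e:average}
\sum_{|\lambda|\le T}\dim V_\lambda\,\big|\dim H^j(B;V_\lambda)-b_j^{(2)}\dim V_\lambda\big|=O(T^{q-1})\;.
\end{equation}

\section{The limit multiplicity formula}\label{s:main}

Fix the degree $i$, and write $\beta=\beta^i_\Lambda(\FF)$.

\begin{lem}\label{l:HS}
For each $\epsilon>0$, there is some $s>0$ with the following property. Let $U$ be any finite dimensional Hilbert space, and let $k:G\to\End U$ be continuous and supported in $\{|g|\le s\}$. Then, on $\bH^i\otimes U$,
$$
\Big\|\int\Pi\phi_g^*\otimes k(g)\,dg\Big\|_\HS^2\le(\beta+\epsilon)\,\|k\|_2^2\;.
$$
\end{lem}

\begin{proof}
Take an even real Schwartz function $\psi$ with $\psi(0)=1$ and compactly supported Fourier transform. Replacing it by $x\mapsto\psi(tx)$ with $t$ large, we can assume that the $\Lambda$-trace of $\psi(D_\FF)^2$ in degree $i$ is less than $\beta+\epsilon$. The leafwise kernel $\kappa$ of $\psi(D_\FF)$ in degree $i$ is $C^\infty$, and is supported within some leafwise distance $R$ of the diagonal \cite[Section~6.5]{AK}. The function $\nu(x)=\int_{L_x}\|\kappa(x,y)\|_\HS^2\,dy$ is continuous and $K$-invariant on $M$, and $\int_M\nu<\beta+\epsilon$.

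The operator of the statement is the compression to $\bH^i\otimes U$ of
$$
S=\int\phi_g^*\,\psi(D_\FF)\otimes k(g)\,dg\;.
$$
As in \cite[Section~6.6]{AK}, the Schwartz kernel of $S$ on $M$ is $\sum_{\gamma\in\Gamma}\tilde s(x,\gamma y)$, where, for $x,y\in\widetilde M$,
$$
\tilde s(x,y)=\phi_g^*\,\kappa(\phi_g(x),y)\otimes k(g)\;,\qquad g=D(x)^{-1}D(y)\;.
$$

Suppose that $s\le1$, and write $x=(b,h)$ and $y=(b',h')$. If $\tilde s(x,y)\ne0$, then $\dist(b,b')\le R+1$ and $\dist(D_0b,D_0b')\le s$. So the number of nonzero terms in the above sum is at most
$$
n_s(x)=\#\{\gamma\in\Gamma\ |\ \dist(b,\gamma b)\le2R+2,\ \dist(D_0b,\gamma D_0b)\le2s\}\;.
$$
These functions descend to $M$ and are uniformly bounded. As $s\to0$, they tend to $1$ wherever $D_0b$ has trivial stabilizer in $\Gamma$. This holds almost everywhere, because $\Gamma$ is countable and acts effectively on $X$ by isometries.

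The pointwise norm of $\phi_g^*$ is at most $e^{C|g|}$. Thus the Cauchy--Schwarz inequality gives
$$
\|S\|_\HS^2\le\int_Mn_s(x)\int_{\widetilde M}\|\tilde s(x,y)\|_\HS^2\,dy\,dx\le\|k\|_2^2\,e^{2Cs}\int_Mn_s(x)\sup_{|g|\le s}\nu(\phi_g(x))\,dx\;.
$$
The coefficient of $\|k\|_2^2$ is independent of $k$ and $U$, and tends to $\int_M\nu$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The finiteness of $m^i(\pi)$ follows from Theorem~\ref{t:ES}. Part~(ii) follows by inserting Theorem~\ref{t:ES} and Proposition~\ref{p:Betti} in~\eqref{e:average}, with $j=n+i$.

To prove~(i), fix $\epsilon>0$, take $s$ from Lemma~\ref{l:HS}, and take $\chi$ from Lemma~\ref{l:concentration}. The operator $\int\chi(g)\,\pi(g)\otimes k_\pi(g)\,dg$ preserves the line $(\pi\otimes U)^K$. By~\eqref{e:k pi}, it acts there by the scalar
$$
\theta=d(\pi)^{-1}\int\chi(g)\,\|k_\pi(g)\|_\HS^2\,dg\ge1-\frac{C_s}{r(\lambda)}\;.
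$$
The vectors $(\Psi\otimes1)\eta_\pi$, with $\Psi\in\Hom_{\fg,K}(\pi_K,\HH^i)$, form a subspace of $\bH^i\otimes U$ of dimension $m^i(\pi)$. The operator of Lemma~\ref{l:HS} with $k=\chi k_\pi$ acts on it by $\theta$. Hence
$$
\theta^2\,m^i(\pi)\le(\beta+\epsilon)\,d(\pi)\;,
$$
which proves~(i).

Finally, put $x_\pi=m^i(\pi)-\beta d(\pi)$. On each $\DD_\lambda$, we have
$$
\sum|x_\pi|\le\Big|\sum x_\pi\Big|+2\sum\max(x_\pi,0)\;.
$$
The first term contributes $O(T^{q-1})$ to the sum in~(iii). By~(i), $x_\pi\le\epsilon\,d(\pi)$ once $r(\lambda)$ exceeds some $r'$, and the second term contributes at most $C\epsilon T^q$ in that range. There remain the weights with $r_0\le r(\lambda)\le r'$. They lie within a bounded distance of the walls, so the sum of $d(\pi)^2$ over them is $o(T^q)$. By~(ii), the same is true for the sum of $d(\pi)\,m^i(\pi)$. This proves~(iii).
\end{proof}

Corollary~\ref{c:infinite} follows from Theorem~\ref{t:main}-(iii) and Lemma~\ref{l:one leaf}.

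\section{The singularity of the distributional traces}\label{s:singularity}

We prove Theorem~\ref{t:singularity}. Let $A_T=\int f_T(g)\,\Pi\phi_g^*\,dg$, acting on $\bH^i$. Then
$$
\langle\Tr^i_\dis(\FF),f_T*f_T\rangle=\Tr A_T^2\;,
$$
and Lemma~\ref{l:HS} gives $\|A_T\|_\HS^2\le\beta\|f_T\|_2^2+o(1)$.

The adjoint of $\phi_g^*$ is the composite of $\phi^*_{g^{-1}}$ with a bundle endomorphism of the form $1+O(|g|)$. Moreover $f_T(g^{-1})=\overline{f_T(g)}$. So $A_T^*-A_T$ is given by the same integral as $A_T$, with an additional pointwise factor of size $O(T^{-1})$. The kernel estimate in the proof of Lemma~\ref{l:HS} then gives $\|A_T^*-A_T\|_\HS=O(T^{-1})$. Therefore
\begin{equation}\label{e:square}
\Tr A_T^2=\|A_T\|_\HS^2+O(T^{-1})\;.
\end{equation}
This proves the upper bound and the assertion about the imaginary part.

For a discrete series $\pi$, the operator $\pi(f_T)$ is self-adjoint, and its eigenvectors with nonzero eigenvalue are smooth. Any finite direct sum of the representations $(\pi^\infty)^{\oplus m^i(\pi)}$ maps injectively and equivariantly to $\bH^i$. By Schur's inequality for the eigenvalues of a Hilbert--Schmidt operator,
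\begin{equation}\label{e:Schur}
\|A_T\|_\HS^2\ge\sum_{r(\lambda)\ge r_0}\sum_{\pi\in\DD_\lambda}m^i(\pi)\,\|\pi(f_T)\|_\HS^2\;.
\end{equation}
We compare this with the Plancherel sum
$$
\|f_T^{\rm d}\|_2^2=\sum_\pi d(\pi)\,\|\pi(f_T)\|_\HS^2\;.
$$

Let $\ell$ be the number of positive roots, so that $q=2\ell+\rank G$. The characters $\Theta_\pi$ of the discrete series are bounded, uniformly in $\pi$, by a multiple of the inverse square root of the absolute value of the Weyl discriminant \cite{HC}. In exponential coordinates near $e$, this bound is comparable to a locally integrable homogeneous function of degree $-\ell$. The functions $f_T*f_T$ are uniformly bounded, and are supported within distance $O(T^{-1})$ of $e$. Hence
\begin{equation}\label{e:character}
\|\pi(f_T)\|_\HS^2=\Theta_\pi(f_T*f_T)\le CT^{\ell-q}\;.
\end{equation}

Fix $R>1>\epsilon>0$, and consider the weights with $|\lambda|\le RT$ and $r(\lambda)\ge\epsilon T$. For them, $d(\pi)\ge c\,(\epsilon T)^\ell$. So, by~\eqref{e:character} and Theorem~\ref{t:main}-(iii), replacing $m^i(\pi)$ by $\beta d(\pi)$ changes their contribution to~\eqref{e:Schur} by $o(1)$.

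The other weights make a small contribution to the Plancherel sum. Those with $|\lambda|>RT$ contribute $O(R^{-4})$, because $\pi(\Cas)\ge|\lambda|^2$ and $\|\Cas f_T\|_2=O(T^2)$. Those with $|\lambda|\le RT$ and $r(\lambda)<\epsilon T$ contribute at most $C_R\,\epsilon$, by~\eqref{e:character} and $d(\pi)\le C(RT)^\ell$. Letting $T\to\infty$, then $\epsilon\to0$, and then $R\to\infty$, the lower bound follows from~\eqref{e:square} and~\eqref{e:Schur}.

\section{Lie foliations without a compact group action}\label{s:general}

We prove Theorem~\ref{t:general}. Let $B$ now be the manifold that carries $\FF_1$, and let $\widetilde B\to\widetilde G$ be its developing map. Let $D_1:\widetilde B\to G$ be the composite with the projection to $G$. By hypothesis, the holonomy group $\Gamma$ embeds in $G$. The map $D_0=D_1\cdot o$ defines a foliation $\GG$ on $B$ with a transverse $(X,G)$-structure, and the previous sections apply to its lift $\FF$. By Lemma~\ref{l:one leaf}, we may assume that $i$ is the least degree with $\beta^i_\Lambda(\FF_1)>0$.

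\begin{lem}\label{l:lowest}
We have $\beta^i_\Lambda(\FF)>0$.
\end{lem}

\begin{proof}
Let $\Omega_{(2),1}$ and $\widetilde\bH^v_1$ be defined for $\FF_1$, on $\widetilde B$, in the same way as $\Omega_{(2)}$ and $\widetilde\bH^v$. They are $\NN$-modules through $D_1$, and Lemma~\ref{l:dimension zero} holds for them with the same proof.

Identify $\widetilde B\times K$ with $\widetilde M$ by $(b,k)\mapsto(b,D_1(b)k)$. Over a small ball $O\subset K$, choose a smooth lift $k\mapsto\tilde k$ to $\widetilde G$. Let $\phi^1$ be an equivariant lift to $\widetilde B$ of a local representation of the transverse action of $\FF_1$. The map
$$
(b,k)\mapsto(\phi^1_{\tilde k^{-1}}(b),k)
$$
identifies the products of $O$ and the leaves of $\FF_1$ with the leaves of $\FF$ over $O$. Changing the lift changes this identification by the action of $Z=\pi_1(K)$. The Poincar\'e lemma and the Mayer--Vietoris double complex of a finite good cover of $K$ give a spectral sequence of $\NN$-modules
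$$
E_2^{u,v}=H^u(K;H^v(\Omega_{(2),1}))\Longrightarrow H^{u+v}(\Omega_{(2)})\;,
$$
where the left side is cohomology of the manifold $K$ with local coefficients.

The rows $v<i$ have dimension zero. Hence $\beta^i_\Lambda(\FF)=\dim_\NN(\widetilde\bH_1^i)^Z$. Take a nonzero element of $\widetilde\bH^i_1$ supported over a small open subset of $\widetilde G$. Its translates by $Z$ have disjoint supports, so their sum is a nonzero invariant element. A nonzero Hilbert module has positive dimension.
\end{proof}

By Lemma~\ref{l:lowest}, Proposition~\ref{p:Betti} and~\eqref{e:average}, we have $H^{n+i}(B;V_\lambda)\ne0$ for weights of arbitrarily large depth. For $V=V_\lambda$, the filtration defined by $\FF_1$ gives a spectral sequence
$$
E_2^{u,v}=H^u(\fg;H^v(\FF_1)\otimes V)\Longrightarrow H^{u+v}(B;V)\;.
$$

Let $Y_j$ now be a base of $\fg$. The anticommutator of the Chevalley--Eilenberg differential with $-\sum_j\iota_jY_j$ is $-\sum_jY_j^2$ plus a matrix over the enveloping algebra of order at most one. Replace each $Y_j$ by the Lie derivative along a vector field on $B$ that represents it, and add $\Delta_{\FF_1}$. We get an operator on $\Omega(\FF_1)\otimes\bigwedge\fg^*\otimes V$ that satisfies the hypotheses of Lemma~\ref{l:closure}. As in Section~\ref{s:ES}, it follows that the closure of zero is acyclic, and
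$$
E_2^{u,v}=H^u(\fg;\overline H^v(\FF_1)\otimes V)\;.
$$

As in Lemma~\ref{l:reps}, $\overline H^v(\FF_1)$ is the space of smooth vectors of a continuous Hilbert representation of $\widetilde G$, which has at most exponential growth. The preimage of $K$ in $\widetilde G$ is compact and connected, so its invariant cochains compute the $\fg$-cohomology. In particular, we may replace $\overline H^v(\FF_1)$ by its $Z$-invariant part $E^\infty$, which is a representation of $G$. The Hochschild--Serre spectral sequence for $\fk\subset\fg$ has second term $H(\fg,K;E^\infty\otimes V)\otimes H(\fk)$.

By Proposition~\ref{p:vanishing}, if $r(\lambda)$ is large and $E_2^{u,v}\ne0$, then $u\ge n$ and $\overline H^v(\FF_1)$ contains a member of $\DD_\lambda$. Taking $u+v=n+i$, we see that $\bigoplus_{v\le i}\overline H^v(\FF_1)$ contains a discrete series representation, and so has infinite dimension. The last assertion of Theorem~\ref{t:general} follows because $\overline H^0(\FF_1)=\C$ when the leaves are dense.

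\section{Examples}

\subsection{Transversely hyperbolic foliations of codimension two}

Let $X$ be the hyperbolic plane, and let $\Lambda$ project to its area measure for curvature $-1$. For even $k\ge2$, the holomorphic and antiholomorphic discrete series $\pi_k^\pm$ of $\operatorname{PSL}(2,\R)$ have formal degree $(k-1)/4\pi$. Complex conjugation interchanges them. For large $k$, Theorem~\ref{t:ES} gives
$$
m^i(\pi_k^+)=m^i(\pi_k^-)=\tfrac12\dim H^{i+1}(B;\operatorname{Sym}^{k-2}\C^2)\;.
$$
In this case, the convergence of normalized ranks proved in \cite{GS} can be used in place of Proposition~\ref{p:weight}. So there is no exceptional set:
$$
\lim_{k\to\infty}\frac{4\pi}{k-1}\,m^i(\pi_k^\pm)=\beta^i_\Lambda(\FF)\;.
$$
If $B$ is a closed hyperbolic surface foliated by points, then $m^0(\pi_k^+)$ is the dimension of the space of holomorphic automorphic forms of weight $k$, and $\beta^0_\Lambda(\FF)$ is the area of $B$.

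\subsection{Lower order singularities}\label{ss:product}

Let $X_1$ be the hyperbolic plane, let $G_1=\operatorname{PSL}(2,\R)$, and let $\Gamma_1$ be a torsion-free irreducible cocompact lattice in $G_1\times G_1$. The second factor defines a Lie foliation $\FF_1$ on $\Gamma_1\backslash(G_1\times X_1)$. Its leaves are dense hyperbolic planes, so $\beta_1=\beta^1_\Lambda(\FF_1)>0$ and $\bH^0(\FF_1)=\C$. By \cite[Corollary~1.5]{AK}, $\Tr^1_\dis(\FF_1)-\beta_1\delta_e$ is $C^\infty$ near $e$.

The foliation $\FF=\FF_1\times\FF_1$ has dense leaves, and is of the type considered in this paper, with $X=X_1\times X_1$. Its leaves have no $L^2$ harmonic $1$-forms, so $\beta^1_\Lambda(\FF)=0$. On the other hand,
$$
\bH^1(\FF)=(\bH^1(\FF_1)\otimes\C)\oplus(\C\otimes\bH^1(\FF_1))\;.
$$
Near the identity, and modulo $C^\infty$ functions, this gives
$$
\Tr^1_\dis(\FF)\equiv\beta_1\,(\delta_e\otimes1+1\otimes\delta_e)\;.
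$$
Thus the smoothness asserted in \cite[Conjecture~1.7]{AK} fails for $\FF$. This singularity has lower order than the Dirac measure of $G_1\times G_1$, in agreement with Theorem~\ref{t:singularity}.

\end{document}
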